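\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={14.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Maximal real loci via degenerations]{Maximal real loci in complete intersections and Calabi--Yau threefolds via degenerations}
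\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Smith--Thom inequality is sharp for complete intersections of every multidegree in $\PP^4$ and in a four-dimensional quadric. The examples are smoothings of chains of varieties, whose real loci we describe explicitly. In the opposite direction, we show that no real structure on a mirror quintic threefold attains the bound. Nor does any Calabi--Yau hypersurface of odd degree at least five near its standard toric degeneration.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

For a real algebraic variety $X$, the Smith--Thom inequality compares the total mod $2$ Betti numbers of the real and the complex locus:
\[
b(X_\RR)\le b(X_\CC).
\]
When equality holds, $X$ is called \emph{maximal} \cite{DK}. Harnack constructed maximal plane curves of every degree, and Viro \cite{Vi} did the same for surfaces in $\PP^3$. The \emph{maximality problem} asks which other families have a maximal member.

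For Calabi--Yau manifolds, this asks whether a real Lagrangian can have as much homology as the Hodge numbers allow. Arg\"uz \cite{A} describes the real loci of toric degenerations by means of Kato--Nakayama spaces. Her quartic K3 example, a sphere together with a surface of genus $10$, is maximal. She also points to a three-dimensional example, computed with Prince \cite{AP}, in which the first Betti number equals the Hodge number $101$. In this article we use real degenerations both to construct maximal varieties and to rule them out.

Our main result solves the maximality problem for complete intersections in $\PP^4$ and in the quadric fourfold.

\begin{theorem}[= Corollary \ref{Cor: curves} and Theorems \ref{Thm: surfaces}, \ref{Thm: threefolds}, \ref{Thm: quadric}]
Let $1\le r\le 3$ and let $d_1,\ldots,d_r$ be positive integers. There exist nonsingular maximal real complete intersections of multidegree $(d_1,\ldots,d_r)$ in $\PP^4$, and of multidegree $(2,d_1,\ldots,d_r)$ in $\PP^5$. The surfaces among them satisfy
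\[
b_0(X_\RR)=h^{2,0}(X)+1,\qquad b_1(X_\RR)=h^{1,1}(X).
\]
\end{theorem}

The examples are built by adding one variable and one equation at a time. In \S\ref{Sect: layered} we describe the real locus of such a cover when it is close to a chain of blow-ups of the base. In \S\S\ref{Sect: curves}--\ref{Sect: threefolds} we choose the divisors along which the chain is glued, so that no real homology is lost in the smoothing.

In particular, the Calabi--Yau threefolds of types $(5)$ and $(2,4)$ have maximal real members. In \S\ref{Sect: monodromy} we compare the two real fibres of the Kato--Nakayama space, and find that the K3 example of \cite{A} has no analogue for the quintic.

\begin{proposition}[= Proposition \ref{Prop: toric}]
Let $d\ge5$ be odd. No real fibre of a toric degeneration $x_1\cdots x_d+tG=0$ in $\PP^{d-1}$ is maximal for small $t\neq0$.
\end{proposition}

For the mirror family the same obstruction excludes all real structures.

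\begin{theorem}[= Theorem \ref{Thm: mirror}]
No real structure on a mirror quintic threefold $Y$ is maximal. Thus $b(Y_\RR)\le206$, whereas the quintic attains $208$.
\end{theorem}

So the existence of a maximal member is not preserved by mirror symmetry. We do not settle the maximality problem for hypersurfaces of dimension four or more; see Remark \ref{Rem: limits}.

\textbf{Related work:}
Itenberg and Viro have announced maximal hypersurfaces of every degree and dimension. The construction is unpublished \cite[\S3.4]{BS}, and their published result is asymptotic \cite{IV}. Chenal \cite{Ch} describes the construction of such hypersurfaces by patchworking as an ongoing endeavour. Further asymptotic results are in \cite{Be,Arn}.

The closest earlier work is that of Demory \cite{De}, who constructs maximal hypersurfaces of even degree in $\PP^4$ by combinatorial patchworking. Maximal space curves are constructed in \cite{Pa} and in the thesis of Bertrand cited there. We treat curves because the later steps depend on them. We know of no earlier proof covering all surfaces of types $(a,b)$ and $(2,a,b)$, all threefolds of type $(2,d)$, or all threefolds of odd degree.

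Our covers are an iterated form of Harnack's small perturbation, as in \cite{Vi,IV,Arn}, and the notion of a base goes back to Brusotti. For the relation between real Betti numbers, Hodge numbers and the signature near a degeneration, see \cite{RS,Br}. Matessi \cite{Ma} studies real Lagrangians in torus fibrations on the quintic and its mirror, and obtains examples close to the Smith--Thom bound.

\emph{Conventions.}
Homology has coefficients in $\FF_2$ unless stated otherwise. We write $b$ for the total Betti number, $\tilde b$ for its reduced version, and $w$ for the generator of $H^1(\RR\PP^n)$ and its restrictions. All forms are real.

A complete intersection is \emph{regular} if its equations have independent differentials at its real points. A small perturbation then makes it nonsingular without changing the topology of the real locus, so it suffices to construct regular examples. The genus $g$, the geometric genus $p_g$, the signature $\sigma$ and maximality refer to such a perturbation.

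\section{Layered covers and their real loci}
\label{Sect: layered}

\subsection{A piecewise linear model}
Let $M\subset\PP^m$ be a regular complete intersection. Let $f_0=1,f_1,\ldots,f_d$ be forms with $\deg f_k=k$, and put $Z_k=M_\RR\cap\{f_k=0\}$. Assume that each $Z_k$ is cut out regularly and is transverse to $Z_{k+1}$. For small $t>0$ we define the \emph{layered cover}
\[
X_t=\{(x:y)\in\PP^{m+1}\mid x\in M,\ F_t(x,y)=0\},\qquad
F_t=\sum_{k=0}^d t^{k^2}f_k(x)\,y^{d-k}.
\]
It is a complete intersection in the cone over $M$, and it avoids the vertex.

We normalize $|x|=1$ and write $\tilde M\subset S^m$ for the preimage of $M_\RR$. The real cone is obtained from $\tilde M\times[0,\infty]$ by identifying antipodal points at $y=0$ and collapsing $y=\infty$.

Substituting $y=t^{2k-1}\eta$ and dividing by a power of $t$ turns $F_t$ into $\eta^{d-k}(f_{k-1}\eta+f_k)+O(t^2)$. Hence over a compact set on which $f_{k-1}f_k\ne0$ there is a simple real root
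\[
y\approx-t^{2k-1}f_k/f_{k-1}.
\]
We call it the \emph{$k$-th sheet}. The last sheet, $k=d$, only requires $f_{d-1}\ne0$.

Define $\Phi$ on $\tilde M\times[0,d]$ by
\[
\Phi(x,k+s)=(1-s)f_k(x)+sf_{k+1}(x),\qquad 0\le s\le1.
\]
Its zero set plays the role of the real Kato--Nakayama space of \cite{A}. The following lemma is a case of Viro's patchworking, which we prove directly.

\begin{lemma}
\label{Lem: model}
For small $t$ the variety $X_t$ is regular. There is a homeomorphism $\tilde M\times[0,\infty]\to\tilde M\times[0,d]$ which takes the sign of $F_t$ to the sign of $\Phi$. It maps $(x,0)$ to $(x,d)$, and it moves $x$ by an amount tending to zero with $t$.
\end{lemma}

\begin{proof}
Put $a_k(y)=t^{k^2}y^{d-k}/\sum_jt^{j^2}y^{d-j}$. The function $\tau=\sum ka_k$ is a decreasing homeomorphism $[0,\infty]\to[0,d]$, and $G_t=\sum a_kf_k$ has the sign of $F_t$. In the coordinates $(x,\tau)$ we have $G_t\to\Phi$ uniformly, together with the $x$-derivatives. The $\tau$-derivative converges uniformly away from integer values of $\tau$.

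At a zero of $\Phi$ with $\tau$ close to an integer, the $x$-differential of $\Phi$ is nonzero, by regularity of the $Z_k$. At any other zero, either $f_k\ne f_{k+1}$, or both vanish and have independent differentials. So there is a vector field $\xi$, tangent to the slices $\tilde M\times\{\tau\}$ near the integers, with $\xi\Phi>0$ near $\{\Phi=0\}$.

For small $t$ the same holds for all $\Phi_\lambda=(1-\lambda)\Phi+\lambda G_t$ with $0\le\lambda\le1$. This gives regularity. Cut off the vector field $(\Phi-G_t)\xi/\xi\Phi_\lambda$ away from the zero set. Its flow identifies the two sign decompositions. The vector field tends to zero with $t$, and vanishes at $\tau=0$ and $\tau=d$.
\end{proof}

\subsection{Cells}
Let $1\le k\le d-1$. Let $R\subset M_\RR\setminus Z_k$ be open and connected, with $f_{k-1}f_{k+1}>0$ on $\overline R$. Its \emph{box} is the open subset
\[
Q(k,R)=\{(x:y)\mid x\in R,\ \ t^{2k+2}<|y|<t^{2k-2},\ \ yf_{k-1}f_k<0\}
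\]
of the real cone. If in addition $R$ is a component of $M_\RR\setminus Z_k$ with nonempty boundary, we call it a \emph{cell} of $f_k$.

\begin{lemma}
\label{Lem: cells}
For small $t$ the following hold.
\begin{enumerate}
\item $X_t$ meets the boundary of $Q(k,R)$ only over $\partial R\setminus Z_k$.
\item The box of a cell contains the closure of a component of the complement of $X_{t,\RR}$ in the real cone. In particular, it contains a component of $X_{t,\RR}$.
\item The boxes of distinct cells are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=y/t^{2k}$. For $x\in\overline R$ and $t^2\le|\eta|\le t^{-2}$ we have
\[
\psi:=\frac{F_t}{t^{k^2}y^{d-k}\,\eta f_{k-1}}
=\frac{f_k}{\eta f_{k-1}}+t\Big(1+\frac{f_{k+1}}{\eta^2f_{k-1}}\Big)\big(1+O(t)\big).
\]
Hence $\psi>0$ if $f_k=0$ or $|\eta|=t^{\pm2}$, which proves (1). Over a fixed point of $R$, the point of the box with $|\eta|=1$ has $\psi<0$. This proves (2).

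For (3), only a cell $R$ of $f_k$ and a cell $R'$ of $f_{k+1}$ need to be considered. The connected set $\overline R$ avoids $Z_{k+1}$, so if it meets $R'$ it lies in $R'$. This is impossible, since $\overline R$ meets $Z_k$ and $R'$ does not.
\end{proof}

\section{Curves and their bases}
\label{Sect: curves}

Let $M$ be a maximal complete intersection curve of degree $e$ and genus $g$. We single out one real component as the \emph{main} one, and call the other $g$ components \emph{small ovals}. A layered cover of degree $d$ has genus
\begin{equation}
\label{Eqn: genus}
dg+\sum_{k=1}^{d-1}(ke-1).
\end{equation}

\begin{definition}
A \emph{base} of $M$ is a linear form with $e$ simple real zeros on $M$, together with a closed interval of the main component containing them in its interior. Bases are \emph{disjoint} if their intervals are.
\end{definition}

From now on, indices of objects which come in pairs are read modulo $2$.

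\begin{proposition}
\label{Prop: curves}
Let $I_0,I_1$ be disjoint closed intervals of the main component. Suppose that each $f_k$ has $ke$ simple zeros in the interior of $I_k$, and that $f_{k-1}f_{k+1}>0$ on $I_k$ for $1\le k<d$. Then $X_t$ is maximal and $y$ is a base of $X_t$.

Moreover, a base of $M$ disjoint from $I_0\cup I_1$ is a base of $X_t$, disjoint from $y$. Two such bases which are separated by $I_0\cup I_1$ are disjoint on $X_t$.
\end{proposition}

\begin{proof}
The sheets over the small ovals give $dg$ components. The intervals between consecutive zeros of $f_k$ in $I_k$ are $ke-1$ cells. By Lemma \ref{Lem: cells} we obtain as many components as the genus \eqref{Eqn: genus}. None of them meets $y=0$. By Harnack's inequality there is exactly one more component, which we take as the main one. The last sheet over a small interval around $Z_d\subset I_d$ makes $y$ a base.

Let $J$ be the interval of a base disjoint from $I_0\cup I_1$. We work in $\{\Phi=0\}$. Since $f_{k-1}f_{k+1}>0$ at a zero of $f_k$, the sheets $k$ and $k+1$ are joined to each other on either side of that zero. Traverse $J$ on sheet $1$ towards $I_1$ and continue to the first zero of $f_1$. Return on sheet $2$ through $J$ to the first zero of $f_2$, and continue in this way. Stop after traversing $J$ on sheet $d$.

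The result is an embedded interval containing the preimage of $J$. It is disjoint from the interval of $y$. It is also disjoint from the interval constructed in the same way on the other side of $I_0\cup I_1$. Lemma \ref{Lem: model} transports these intervals to $X_t$.
\end{proof}

Given disjoint bases $(\ell_0,I_0)$ and $(\ell_1,I_1)$, the forms
\[
f_k=\prod_{i=1}^k(\ell_k-i\varepsilon\,\ell_{k+1})
\]
satisfy the hypotheses for small $\varepsilon>0$. We call the resulting curve a \emph{standard cover along $\ell_0,\ell_1$}.

\begin{corollary}
\label{Cor: curves}
There are maximal curves of all types $(a,b,c)$ in $\PP^4$ and $(2,a,b,c)$ in $\PP^5$.
\end{corollary}

\begin{proof}
A line has four disjoint bases. Successive standard covers give a plane curve with three disjoint bases, a space curve with two, and a curve in $\PP^4$ with one base $\ell$.

Over this last curve, of degree $e$ and genus $g$, take the layered cover with $f_1=\ell$ and $f_2$ positive definite. There are $e$ cells, and hence at least $2g+e$ components. By \eqref{Eqn: genus} this is the genus plus one.
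\end{proof}

\section{Maximal surfaces}
\label{Sect: surfaces}

\subsection{A criterion}

\begin{lemma}
\label{Lem: criterion}
Let $S$ be a regular complete intersection surface of degree $e$ with $\chi(S_\RR)=\sigma(S)$. Let $X=X_t$ be a layered cover of $S$ of degree $d\ge2$. Suppose that:
\begin{enumerate}
\item at least $p_g(S)$ components of $S_\RR$ avoid $Z_1,\ldots,Z_{d-1}$;
\item for $1\le k<d$, the set $Z_k\cap Z_{k+1}$ has $k(k+1)e$ points;
\item for $1\le k<d$, the form $f_k$ has at least $g_k$ cells, where $g_k$ is the genus of a section of $S$ by a form of degree $k$.
\end{enumerate}
Then $X$ is maximal, $\chi(X_\RR)=\sigma(X)$ and $b_0(X_\RR)=p_g(X)+1$.
\end{lemma}

\begin{proof}
We compute the Euler characteristic with compact supports in the model of Lemma \ref{Lem: model}. The integer levels are unions of circles and contribute nothing.

Let $N=k(k+1)e$. Over the open interval $(k,k+1)$, the zero set of $\Phi$ consists of $2N$ open segments and a copy of $\{f_kf_{k+1}<0\}\subset\tilde S$. Since $f_kf_{k+1}$ has odd degree, this last set is homeomorphic to $S_\RR\setminus(Z_k\cup Z_{k+1})$. The contribution is therefore $(\chi(S_\RR)+N)-2N$. Summing over $0\le k<d$ gives
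\[
\chi(X_\RR)=d\,\sigma(S)-e(d^3-d)/3=\sigma(X).
\]
The last equality holds because a surface of multidegree $(d_i)$ in $\PP^n$ has signature $\frac13(\prod d_i)(n+1-\sum d_i^2)$.

Next, with $H$ the hyperplane class,
\[
p_g(X)=\sum_{k=0}^{d-1}h^0(K_S+kH)=d\,p_g(S)+\sum_{k=1}^{d-1}g_k.
\]
The sheets over the components in (1) and the boxes of the cells in (3) give this many components. A point $(x:0)$ with $x\in Z_{d-1}\cap Z_d$ lies on another one. Hence
\[
b(X_\RR)=4b_0(X_\RR)-\chi(X_\RR)\ge4(p_g(X)+1)-\sigma(X)=b(X_\CC).
\]
The Smith--Thom inequality forces equality.
\end{proof}

\subsection{Marked surfaces}

\begin{definition}
\label{Def: marked}
A \emph{marked surface} is a regular complete intersection surface $S$ with $\chi(S_\RR)=\sigma(S)$, together with linear forms $E_0,E_1$. Their real sections $\Gamma_0,\Gamma_1$ are required to satisfy the following for $i=0,1$.
\begin{enumerate}
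\item[(a)] $\Gamma_i$ is a regular maximal curve with three disjoint bases, one of which is $E_{i+1}$.
\item[(b)] At least $g(\Gamma_i)$ components of $S_\RR\setminus\Gamma_i$ have a closure which meets $\Gamma_i$ but not $\Gamma_{i+1}$.
\item[(c)] At least $p_g(S)$ components of $S_\RR$ avoid $\Gamma_0\cup\Gamma_1$.
\end{enumerate}
\end{definition}

\begin{construction}
\label{Constr: surface}
Let $S$ be a marked surface and let $1\le k\le d$. Complete $E_k$ to a coordinate system $(x,E_k)$. Let $G_k(x,y)$ define a standard cover of $\Gamma_k$ of degree $k$, along the two bases other than $E_{k+1}$. For small $\delta>0$ put
\[
f_k=\delta^kG_k(x,E_k/\delta).
\]
Then $f_k\to E_k^k$ as $\delta\to0$. We fix $\delta$ small, and then form the layered cover of $S$ with $t$ smaller still.
\end{construction}

\begin{proposition}
\label{Prop: marked cover}
For $d\ge2$, Construction \ref{Constr: surface} satisfies the hypotheses of Lemma \ref{Lem: criterion}. Moreover, for every $k\le d$ there are $g_k$ components of $S_\RR\setminus Z_k$ with nonempty boundary whose closures avoid $\Gamma_{k+1}$ and $Z_{k-1}$.
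\end{proposition}

\begin{proof}
The curve $Z_k$ lies within distance $O(\delta)$ of $\Gamma_k$, which gives (1). In the coordinates $(x,y)=(x,E_k/\delta)$, the surface $S_\RR$ converges smoothly to the real cone over $\Gamma_k$, on compact sets away from the vertex. So $Z_k$ is a small deformation of the standard cover, and is regular.

Near each of the $e$ points of $\Gamma_0\cap\Gamma_1$, use $E_0/\delta$ and $E_1/\delta$ as coordinates. The curve $Z_k$ converges to $k$ lines parallel to one axis, and $Z_{k+1}$ to $k+1$ lines parallel to the other. This gives transversality and (2).

Put $g=g(\Gamma_k)$. We find the following distinct components of $S_\RR\setminus Z_k$.
\begin{itemize}
\item Lemma \ref{Lem: cells}(2), applied to the standard cover, gives $\sum_{i=1}^{k-1}(ie-1)$ components over the two bases.
\item Over each small oval of $\Gamma_k$ there are $k-1$ annuli between consecutive sheets.
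\item The closure of a component as in (b) avoids the main component of $\Gamma_k$, because the latter meets $\Gamma_{k+1}$. Its boundary ovals are replaced by parallel copies, so it survives up to a thin collar. This gives $g$ more components.
\end{itemize}
By \eqref{Eqn: genus} the total is $g_k$. All these components stay in a fixed compact set on which $E_{k+1}\ne0$. On this set $f_{k\pm1}$ is close to $E_{k+1}^{k\pm1}$. This proves the last assertion, and shows that the components are cells if $k<d$.
\end{proof}

We now show that, starting from the plane, the construction again produces a marked surface. It can therefore be applied a second time.

Let $A,B,C$ be coordinates on $\PP^2$, and mark the plane by $E_1=A$ and $E_0=B$. As the remaining bases take $B\pm C$ on the line $A=0$, and $A\pm C$ on the line $B=0$, with small intervals. Let $S_a\subset\PP^3$ be the resulting layered cover of degree $a$.

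\begin{proposition}
\label{Prop: marked}
The surface $S_a$ is maximal, and is marked by the forms $y$ and $C$.
\end{proposition}

\begin{proof}
The case $a=1$ is trivial. For $a\ge2$, maximality and the equality $\chi=\sigma$ follow from Proposition \ref{Prop: marked cover}. The $p_g(S_a)$ components found in the boxes avoid $y=0$ and $C=0$. This is (c).

\emph{Condition (a).} Each $Z_k$ is projectively equivalent to a standard cover of a line. On the line $A=0$, the points $B=0$ and $C=0$ are separated by the points $B=\pm C$, and similarly on the line $B=0$. By Proposition \ref{Prop: curves}, the forms $A,B,C$ are disjoint bases of every $Z_k$. The section $y=0$ is $Z_a$, so it satisfies (a).

The section $C=0$ is a layered cover of the line $C=0$. On this line $f_k$ has $k$ simple real zeros and is close to $A^k$ or $B^k$, according to the parity of $k$. By Proposition \ref{Prop: curves} the section is maximal, with disjoint bases $y$, $A+B$ and $A-B$.

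\emph{Condition (b) for the section $y=0$.} Take the $g_a$ components of $\RR\PP^2\setminus Z_a$ from Proposition \ref{Prop: marked cover}. Their closures avoid $Z_{a-1}$ and the line $C=0$. The last sheet over them gives the required components.

\emph{Condition (b) for the section $C=0$.} Let $k<a$ be odd; for even $k$ exchange $A$ and $B$. The bases $B$ and $C$ of $Z_k$ are disjoint. So the interval of the base $C$ is an embedded arc in the affine plane $B\ne0$, crossing the line $C=0$ at $k$ points. The arc and the line enclose $k-1$ bounded faces. In each face choose a component $R$ of $\RR\PP^2\setminus(Z_k\cup\{C=0\})$ adjacent to a segment of the line.

As $\delta\to0$, these regions shrink to a compact subset of $\{A=0,\ B\ne0\}$. Hence $f_{k-1}f_{k+1}>0$ on $\overline R$, and regions belonging to indices of different parity are disjoint. The boxes $Q(k,R)$ are therefore pairwise disjoint.

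By Lemma \ref{Lem: cells}(1), the set $S_{a,\RR}\cap Q(k,R)$ is open and closed in $S_{a,\RR}\setminus\{C=0\}$. Its closure avoids $y=0$, and contains the point of the $k$-th sheet over an interior point of the segment. So each box contains a component as in (b). There are $\sum_{k=1}^{a-1}(k-1)$ boxes, which is the genus of the section.
\end{proof}

\begin{theorem}
\label{Thm: surfaces}
For all $a,b\ge1$ there are maximal surfaces of type $(a,b)$ in $\PP^4$ and of type $(2,a,b)$ in $\PP^5$, with $b_0=p_g+1$ and $b_1=h^{1,1}$.
\end{theorem}

\begin{proof}
Linear equations can be discarded, so in view of Proposition \ref{Prop: marked} we may assume $b\ge2$. Apply Construction \ref{Constr: surface} to $S_a$ with $d=b$. We obtain a maximal surface $X$ of type $(a,b)$. Denote its last coordinate by $z$.

The $p_g(X)$ components found first in the proof of Lemma \ref{Lem: criterion} avoid $z=0$. The section $z=0$ is $Z_b$, on which $E_{b+1}$ has $ab$ simple real zeros. The last sheet over the regions of Proposition \ref{Prop: marked cover} gives $g(Z_b)$ components of $X_\RR\setminus\{z=0\}$ with nonempty boundary. The form $E_{b+1}$ does not vanish on their closures.

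Let $q_0$ be a positive definite quadratic form and let $\varepsilon>0$ be small and generic. Lemma \ref{Lem: criterion} then applies to $X$ with $f_1=z$ and $f_2=E_{b+1}^2-\varepsilon q_0$. This gives type $(2,a,b)$. In both cases, $b_1=h^{1,1}$ follows from maximality and the value of $b_0$.
\end{proof}

\section{Maximal threefolds}
\label{Sect: threefolds}

In dimension three it is no longer enough to count components. We make each surface $Z_k$ close to a cone whose vertex lies off the neighbouring surfaces, and use this to bound the ranks in a Mayer--Vietoris sequence. In this section all spaces are real loci.

\subsection{The affine part of $S_k$}
Let $S=S_k$ and $\Gamma=S\cap\{y=0\}$. By maximality,
\begin{equation}
\label{Eqn: Betti}
b(S)=k^3-4k^2+6k,\qquad b(\Gamma)=k^2-3k+4.
\end{equation}

\begin{lemma}
\label{Lem: affine}
\
\begin{enumerate}
\item The small ovals of $\Gamma$ are null-homologous in $S$, and $H_i(\Gamma)\to H_i(S)$ has rank one for $i=0,1$.
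\item The class $w$ is nonzero on the component of $S$ containing $\Gamma$.
\item For odd $k$, the map $\tilde H_*(\RR\PP^2\setminus\Gamma)\to\tilde H_*(\RR\PP^3\setminus S)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Each small oval bounds one of the regions used for condition (b). The last sheet is defined over the complement of a thin neighbourhood of the line $E_{k+1}=0$. This complement is connected, and contains all the small ovals and part of the main component. So both ranks in (1) are at most one.

Let $\rho$ be their sum. By duality and \eqref{Eqn: Betti},
\[
b(S\setminus\Gamma)=b(S)+b(\Gamma)-2\rho=(k-1)^3+5-2\rho.
\]
The complex affine part is a bouquet of $(k-1)^3$ spheres, so the Smith--Thom inequality gives $\rho=2$. This proves (1). It follows that $[\Gamma]\ne0$ in $H_1(S)$. Since $[\Gamma]$ is dual to $w$, we get (2).

For odd $k$, both $S$ and $\Gamma$ carry all the homology of their projective spaces below the top degree. Hence $b(\RR\PP^3\setminus S)=b(S)-2$ and $b(\RR\PP^2\setminus\Gamma)=b(\Gamma)-1$. These numbers add up to $(k-1)^3+2$. By Lefschetz duality, the relative homology of the two complements has the dimension of $H^*(\RR^3,S\setminus\Gamma)$, which is $(k-1)^3$. So the inclusion has total rank one in unreduced homology, proving (3).
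\end{proof}

\subsection{Hypersurfaces in $\PP^4$}

\begin{construction}
\label{Constr: threefold}
Take coordinates $x_0,x_1,u,v$ on $\PP^3$. For odd $k\le d$, let $G_k(x_0,x_1,u)$ define a standard cover of $\PP^1$ of degree $k$ along $x_0\pm x_1$. The forms $x_0,x_1$ are disjoint bases of these curves.

For even $k\le d$, let $G_k(x_0,x_1,v)$ define a standard cover of $\PP^1$ along $x_0,x_1$. Choose its parameters so small that it also defines a standard cover of each of the odd curves. Then all the space curves $\{G_k=G_{k+1}=0\}$ are regular and maximal.

In the construction of $S_k$, the curve $Z_k$ can be any standard cover of a line with small parameters, up to a linear change of coordinates. So we may choose an equation $P_k$ of $S_k$ which restricts to $G_k$ when its last variable $y$ is zero. For small $\delta>0$ put
\[
f_k=\begin{cases}P_k(x_0,x_1,u,\delta v),&k\text{ odd},\\ P_k(x_0,x_1,v,\delta u),&k\text{ even}.\end{cases}
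\]
Then $f_k\to G_k$ as $\delta\to0$. Each $Z_k$ is a copy of $S_k$, and $C_k=Z_k\cap Z_{k+1}$ is a regular maximal curve. Let $X\subset\PP^4$ be the layered cover of $\PP^3$ with these coefficients.
\end{construction}

Let $o_k\in S^3$ be $(0,0,0,1)$ for odd $k$ and $(0,0,1,0)$ for even $k$. When dealing with $f_k$, we regard $o_k$ as the north pole. The forms $G_{k\pm1}$ are monic in their last variable, so $f_{k\pm1}>0$ on a fixed polar cap $D_k$ about $o_k$. On $-D_k$ they have the sign $(-1)^{k+1}$.

Rescaling the polar coordinate by $\delta$ maps the complement of the two caps to a thin collar of the equator. The equator is transverse to $\{P_k=0\}$. We conclude:
\begin{itemize}
\item[$(*)$] Outside $\pm D_k$, each of the sets $\{f_k>0\}$, $\{f_k=0\}$ and $\{f_k<0\}$ deformation retracts to its intersection with the equator, compatibly with the antipodal map.
\end{itemize}
Put $U_k^\pm=\{\pm f_k>0\}\subset S^3$ and $V_k^\pm=U_k^\pm\cap U_{k+1}^\pm$. For $k\ge1$ these sets are nonempty. By Alexander duality, $U_k^+$ and $U_k^-$ have the same reduced total Betti number, which we call $r_k$.

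\begin{lemma}
\label{Lem: V}
For $1\le k<d$ we have $\tilde b(V_k^+)+\tilde b(V_k^-)\ge k^4-(k-1)^4$.
\end{lemma}

\begin{proof}
The curve $C_k$ avoids the caps. By $(*)$, its inclusion into either of the two surfaces factors up to homotopy through the plane section $\Gamma$ of that surface. One of these plane curves has even degree, so $w$ vanishes on $C_k$.

In the surface of odd degree, the image of $H_1(\Gamma)$ is a line on which $w\ne0$. Hence $H_1(C_k)$ maps to zero there. By Lemma \ref{Lem: affine}(1), the map $H_*(C_k)\to H_*(Z_k)\oplus H_*(Z_{k+1})$ has total rank at most $2$. Therefore
\[
b(Z_k\cup Z_{k+1})\ge b(Z_k)+b(Z_{k+1})+b(C_k)-4.
\]

The inclusion of this union into $\RR\PP^3$ has total rank $3$ in homology. So its complement has total Betti number $b(Z_k\cup Z_{k+1})-2$. This complement is homeomorphic to $V_k^+\sqcup V_k^-$, since $f_kf_{k+1}$ has odd degree. Now insert \eqref{Eqn: Betti} and $b(C_k)=k(k+1)(2k-3)+4$ to obtain
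\[
b(V_k^+)+b(V_k^-)\ge4k^3-6k^2+4k+1=k^4-(k-1)^4+2.\qedhere
\]
\end{proof}

\begin{lemma}
\label{Lem: W}
Let $W_k^\pm\subset\tilde H_*(U_k^\pm)$ be spanned by the images of $\tilde H_*(V_j^\pm)$ for $j\in\{k-1,k\}$ with $1\le j<d$. Then $\dim W_k^++\dim W_k^-\le r_k$.
\end{lemma}

\begin{proof}
Let $k$ be odd. The sets $V_j^-$ avoid both caps. By $(*)$, their homology maps to that of $U_k^-$ through the equatorial part. Under the homeomorphism $U_k^-\cong\RR\PP^3\setminus Z_k$, this part is $\RR\PP^2\setminus\Gamma$. So $W_k^-=0$ by Lemma \ref{Lem: affine}(3).

Let $k$ be even. The sets $V_j^+$ avoid $-D_k$, and the sets $V_j^-$ avoid $D_k$. By $(*)$, classes in $W_k^+$ are represented in the open northern hemisphere, and classes in $W_k^-$ in the open southern one. Such cycles are unlinked. Thus $W_k^+$ and $W_k^-$ are orthogonal under the linking pairing between $\tilde H_*(U_k^+)$ and $\tilde H_*(U_k^-)$, which is perfect.
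\end{proof}

\begin{theorem}
\label{Thm: threefolds}
For every $d\ge1$ the hypersurface $X\subset\PP^4$ of Construction \ref{Constr: threefold} is maximal. Its affine part $X\setminus\{y=0\}$ has total Betti number $(d-1)^4+1$.
\end{theorem}

\begin{proof}
We compute the homology of $\{\pm F_t>0\}$ in the chart $\RR^4=\{y\ne0\}$, using Lemma \ref{Lem: model}. The open sets
\[
N_k^\pm=\{(x,\tau)\mid x\in U_k^\pm,\ |\tau-k|<1,\ \pm\Phi>0\}
\]
cover $\{\pm\Phi>0\}$. Moving $\tau$ to $k$ retracts $N_k^\pm$ onto $U_k^\pm$, and $N_k^\pm\cap N_{k+1}^\pm=V_k^\pm\times(k,k+1)$. Deleting the level $\tau=d$ does not change these homotopy types.

The index $0$ contributes no reduced homology. Indeed, $N_0^-$ is empty, $N_0^+$ is contractible once $\tau=0$ is collapsed, and $V_0^+$ is a hemisphere.

The reduced homology of $\{\pm F_t>0\}$ is thus given by the kernel and cokernel of the Mayer--Vietoris map
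\[
\partial^\pm:\bigoplus_{k=1}^{d-1}\tilde H_*(V_k^\pm)\lra\bigoplus_{k=1}^{d}\tilde H_*(U_k^\pm).
\]
By Lemma \ref{Lem: W} we have $\rk\partial^++\rk\partial^-\le\sum r_k$. Together with Lemma \ref{Lem: V} this gives
\[
b(\RR^4\setminus X)-2\ \ge\ \sum_{k=1}^{d-1}\big(k^4-(k-1)^4\big)+2\sum r_k-2\sum r_k\ =\ (d-1)^4.
\]
The section $y=0$ of $X$ is $Z_d$. By Alexander duality, $b(X\setminus Z_d)\ge(d-1)^4+1$. Equality holds by the Smith--Thom inequality.

By Lemma \ref{Lem: affine}(2), the class $w$ is nonzero on $Z_d$, and so also on $X$. Since $[Z_d]$ is dual to $w$, the map $H_i(Z_d)\to H_i(X)$ is nonzero for $i=0,1,2$. The sequence of the pair $(X,Z_d)$ gives
\[
b(X)\ge b(X\setminus Z_d)-b(Z_d)+6=\frac{(d-1)^5-(d-1)}{d}+4.
\]
This is the total Betti number of a nonsingular complex threefold of degree $d$.
\end{proof}

\subsection{Hypersurfaces in a quadric}

\begin{theorem}
\label{Thm: quadric}
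For every $d\ge1$ there is a maximal threefold of type $(2,d)$ in $\PP^5$.
\end{theorem}

\begin{proof}
Let $X$ be as above and put $S=Z_d$. Let $E$ be the linear form cutting out $\Gamma\subset S$, let $\ell$ be a base of $\Gamma$, and let $q_0$ be a positive definite quadratic form. For $0<\varepsilon_1\ll\varepsilon_2\ll\varepsilon_3\ll1$ put
\[
q=y^2-\varepsilon_1\big(E^2-\varepsilon_2(\ell^2-\varepsilon_3q_0)\big),\qquad X_+=X\cap\{q\ge0\}.
\]
Then $X_+$ is a manifold with boundary. The surface $N=X_+\cap S$ is a regular neighbourhood in $S$ of the small ovals of $\Gamma$ and of $d$ intervals of its main component. It consists of annuli and discs, and $b(N)=(d-1)^2+1$. The inclusion $X_+\setminus N\subset X\setminus S$ is a homotopy equivalence.

By the Thom isomorphism, the connecting map of the pair $(X_+,X_+\setminus N)$ is the composite of $H_i(N)\to H_i(S)$ with the tube map $H_i(S)\to H_i(X\setminus S)$. It vanishes for $i=1$, since the small ovals bound in $S$. For $i=0$, the surface $N$ lies in a single component of $S$, which contains a loop with $w\ne0$. A perturbation of this loop in $X$ meets $S$ in an odd number of points, all in that component. So the tube map kills the class of a point there. Hence
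\[
b(X_+)=b(X\setminus S)+b(N)=(d-1)^4+(d-1)^2+2.
\]

Let $X'\subset\PP^5$ be given by $F_t=0$ and $z^2=q$. It is regular, and $\pi:X'\to X_+$ is two-to-one over the interior and one-to-one over the boundary. With $j$ the inclusion of the interior, we have an exact sequence
\[
0\lra\FF_2\lra\pi_*\FF_2\lra j_!\FF_2\lra0.
\]
Its connecting map $H^*(X_+,\partial X_+)\to H^{*+1}(X_+)$ is the cup product with $w$. As $N$ is dual to $w$, this map factors through $H^*(N,\partial N)\to H^*(N)$, which is zero for discs and annuli. Therefore
\[
b(X')=2b(X_+)=2d^4-8d^3+14d^2-12d+8.
\]
A complex threefold of type $(2,d)$ has Euler characteristic $2d(6-7d+4d^2-d^3)$. Its total Betti number is $8$ minus this, which is the number above.
\end{proof}

\section{Monodromy and the mirror quintic}
\label{Sect: monodromy}

Consider a smooth projective real family over a punctured disc. Its fibres over positive and negative $t$ correspond to the fibres of the Kato--Nakayama space over $\pm1$ in \cite{A}. Identify their cohomology groups along the upper half circle. Conjugation exchanges the two half circles, so the monodromy is the product $c_-c_+$ of the two real involutions. This observation is classical.

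On a maximal variety, conjugation acts trivially on mod $2$ cohomology \cite{DK}. We obtain:

\begin{lemma}
\label{Lem: involution}
If one of the two real fibres is maximal, the monodromy $T$ satisfies $T^2=1$ on mod $2$ cohomology. In particular, $T^2\equiv1\pmod2$ on integral cohomology modulo torsion.\qed
\end{lemma}

Let $d\ge5$ be odd, and consider the Dwork family $\sum x_i^d=d\psi\prod x_i$ in $\PP^{d-1}$. We use the following standard description \cite{Ka}. The part of the middle rational cohomology invariant under the diagonal symmetries has rank $d-1$, and descends to the line with coordinate $z=\psi^{-d}$. There it is an absolutely irreducible local system $\mathbb V$ on $\PP^1\setminus\{0,1,\infty\}$, with local monodromies satisfying $T_0T_1T_\infty=1$. The operator $T_0$ is unipotent, $T_1-1$ has rank one, and the eigenvalues of $T_\infty$ are the $d$-th roots of unity other than $1$.

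\begin{lemma}
\label{Lem: hypergeometric}
On any invariant lattice in $\mathbb V$, neither $T_0^2$ nor $T_\infty^2$ is the identity modulo $2$.
\end{lemma}

\begin{proof}
We have $\det(T_\infty^2-1)=d$, so $T_\infty^2-1$ has rank $d-1\ge4$ modulo $2$. Suppose that $T_0^2\equiv1$. Then
\[
T_\infty^{-2}=T_0T_1T_0T_1\equiv(T_0T_1T_0^{-1})\,T_1,
\]
which differs from the identity by an operator of rank at most $2$. This is a contradiction.
\end{proof}

\begin{proposition}
\label{Prop: toric}
Let $d\ge5$ be odd. Let $G$ be a real form of degree $d$ whose complex zero locus is transverse to all coordinate strata of $\PP^{d-1}$. For small real $t\ne0$, the hypersurface $x_1\cdots x_d+tG=0$ is not maximal.
\end{proposition}

\begin{proof}
The complex forms $G$ satisfying the transversality condition form a connected set. The fibres are smooth for small $t\ne0$, locally uniformly in $G$. So the conjugacy class of the monodromy $T$ is independent of $G$, and we may compute it in the Dwork family.

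The invariant classes form a saturated sublattice, on which $T$ acts as $T_0^d$. Being unipotent, $T_0$ has order a power of $2$ modulo $2$. This order is at least $4$ by Lemma \ref{Lem: hypergeometric}, and $T_0^d$ has the same order because $d$ is odd. Lemma \ref{Lem: involution} completes the proof.
\end{proof}

By a \emph{mirror quintic} we mean a member, with $\psi^5\ne1$, of the family obtained from the Dwork quintics by dividing by the diagonal symmetries and taking a projective toric crepant resolution \cite{CK}. We use the following facts.
\begin{itemize}
\item Over the $\psi$-line, the family is locally a universal deformation.
\item Away from $\psi=0$ it descends to a real family $Y_z$ over $\PP^1\setminus\{0,1,\infty\}$, whose third rational cohomology is $\mathbb V$.
\item The integral cohomology is torsion free, of total rank $208$ \cite{BK}.
\item Outside a countable set, $z$ is determined by the polarized integral Hodge structure on $H^3(Y_z)$. This is Usui's generic Torelli theorem \cite{Us}.
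\end{itemize}

\begin{theorem}
\label{Thm: mirror}
No antiholomorphic involution of a mirror quintic is maximal. Its fixed locus has total Betti number at most $206$.
\end{theorem}

\begin{proof}
For real $z$, let $c_z$ be the standard real structure on $Y_z$. Each of the three intervals of $\RR\PP^1\setminus\{0,1,\infty\}$ has $0$ or $\infty$ as an endpoint. If $c_z^*$ were trivial on $H^3$ modulo $2$, the monodromy at that endpoint would be an involution modulo $2$. By Lemma \ref{Lem: hypergeometric}, $c_z^*$ is never trivial modulo $2$.

Now let $c$ be any real structure on a mirror quintic. By universality it extends to a neighbourhood in the family, covering an antiholomorphic involution of a disc in the $\psi$-line. The fixed set of this involution is an arc, and the real fibres over the arc are equivariantly diffeomorphic. We may therefore move along the arc and assume $\psi\ne0$.

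On the arc we have $Y_z\cong\overline{Y_z}=Y_{\bar z}$. By the generic Torelli theorem and continuity, $z$ is real there. So $c\circ c_z$ is a holomorphic automorphism of $Y_z$, and it acts on $H^3(Y_z,\ZZ)$ by a constant matrix $h$.

The matrix $h$ preserves each line $H^{3,0}(Y_z)$, with an eigenvalue which is constant by continuity. These lines span $H^3(Y_z,\CC)$, by analytic continuation and irreducibility of $\mathbb V$. Hence $h$ is a scalar, so $h=\pm1$ and $c^*\equiv c_z^*\not\equiv1\pmod2$. Thus $c$ is not maximal. The difference $b(Y_\CC)-b(Y_\RR)$ is even \cite{DK}, which gives the bound.
\end{proof}

\section{Examples}

\begin{example}
Take $a=b=3$ in Theorem \ref{Thm: surfaces}. The cubic surface has $p_g=0$, and its sections by a plane and by a quadric have genus $1$ and $4$. We obtain an intersection of two cubics in $\PP^4$ with $1+4+1=6$ real components and $b_1=51$. The total Betti number is $63$, as for the complex surface.
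\end{example}

\begin{example}
Theorems \ref{Thm: threefolds} and \ref{Thm: quadric} give real Lagrangians of total Betti number $208$ in a quintic threefold, and $184$ in a Calabi--Yau threefold of type $(2,4)$. By Proposition \ref{Prop: toric}, the first value does not occur near the degeneration to five hyperplanes. In a mirror quintic, a real locus with two components and $b_1=101$ has total Betti number $206$. Theorem \ref{Thm: mirror} shows that this cannot be exceeded.
\end{example}

\begin{remark}
\label{Rem: limits}
Each standard cover uses two bases and creates one. A maximal plane curve of degree at least three cannot have four disjoint bases \cite{Mi}, so the number of steps is limited. For fourfolds in $\PP^5$, the analogue of Construction \ref{Constr: threefold} would require two maximal surfaces whose fibre product over $\PP^2$ is maximal. The surfaces of Theorem \ref{Thm: surfaces} are not constructed in this form, and we do not know whether such fibre products exist in all degrees.
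\end{remark}

\end{document}
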